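\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eop}{\hfill$\square$\vskip.2cm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{\bf Global existence and scattering for the $N$-wave equations \\
in two space dimensions with large $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $N$-wave resonant interaction equations in two space dimensions with arbitrary coupling constants. They have no dispersion, and $L^2$ is their scaling critical space. If no triad is explosive, we show that the Cauchy problem is globally well-posed in $L^2$ for data of any size. When all triads are coupled, this condition is also necessary. If moreover the signs are those of the integrable model, every solution scatters and the wave operators are analytic diffeomorphisms of $L^2$. The proofs do not require integrability. For the integrable couplings we also represent every $L^2$ solution by an operator Riccati flow.
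\end{abstract}

\section{Introduction}
\label{section:intro}
The subject of this paper is the Cauchy problem for resonantly interacting wave packets in the plane. The basic example is a single triad \cite{KRB79,Rauc12},
\begin{equation}
 (\pa_t+v_1\cdot\nabla)u_1=\epsilon_1\,\bar u_2\bar u_3 \qquad \mbox{and cyclic permutations},
\end{equation}
with group velocities $v_j\in\R^2$ and signs $\epsilon_j$. If the three signs agree, the triad is called explosive. Otherwise there is a positive conserved energy, equivalent to the square of the $L^2$ norm.
\vskip.1cm

The $N$-wave equations couple many such triads. Let
\begin{equation}
 \xi_j=n_j\cdot x+b_jt \qquad\quad j=1,\ldots,N
\end{equation}
be linear forms on space-time, with pairwise linearly independent $n_j\in\R^2$. For $i\neq j$ there is a unique velocity $v_{ij}$ such that $D_{ij}=\pa_t+v_{ij}\cdot\nabla$ annihilates $\xi_i$ and $\xi_j$. If $\Delta_{ijk}$ is the determinant with rows $(n_i,b_i)$, $(n_j,b_j)$, $(n_k,b_k)$, then
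\begin{equation}
 (n_i\wedge n_j)\,D_{ij}\xi_k=\Delta_{ijk} \; . \label{Delta}
\end{equation}
The equations for the complex amplitudes $q_{ij}=\bar q_{ji}$, $i\neq j$, are
\begin{equation}
 \sigma_{ij}\,D_{ij}q_{ij}=\sum_{k\neq i,j}\gamma_{ijk}\,q_{ik}\,q_{kj} \, , \label{Nwave}
\end{equation}
where the constants are only required to satisfy
\begin{equation}
 \sigma_{ij}=-\sigma_{ji}\in\R\setminus\{0\} \, , \qquad
 \gamma_{ijk}=\gamma_{jki}=-\bar\gamma_{jik} \, , \qquad
 \gamma_{ijk}=0 \ \mbox{ if } \ \Delta_{ijk}=0 \; . \label{constants}
\end{equation}
The triad $\{i,j,k\}$ is \emph{explosive} if $\sigma_{ij},\sigma_{jk},\sigma_{ki}$ have the same sign. The choice
\begin{equation}
 \sigma_{ij}=n_i\wedge n_j \, , \qquad \gamma_{ijk}=\Delta_{ijk} \label{integrable}
\end{equation}
gives the integrable model \cite{Zakh+Shab74,Ablo+Habe75}. Together with the Kadomtsev-Petviashvili and Davey-Stewartson equations, it is one of the classical integrable systems in $2+1$ dimensions.
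\vskip.1cm

Does the absence of explosive triads prevent blow-up? Conservation of energy does not answer this question, because the symmetry $q\mapsto\lambda\,q(\lambda t,\lambda x)$ leaves the $L^2$ norm unchanged. The energy might still concentrate at a point.
\vskip.1cm

Earlier work on large solutions rests on inverse scattering and is therefore tied to (\ref{integrable}). The linear problem was studied in \cite{Nizh+Tara77}, the single triad in \cite{Kaup80}, and general $N$ in \cite{Foka+Ablo84}. The closest results are those of Fokas and Sung \cite{Sung+Foka91,Foka+Sung92}, who solved the Cauchy problem of the integrable model for Schwartz data. Without integrability, there is a theory of \emph{small} solutions of transversal quadratic systems in critical spaces, which goes back to Tartar \cite{Tart08} (see also \cite{Bian+Staf20}). For the defocusing Davey-Stewartson II equation, the large data problem in $L^2$ was solved by Nachman, Regev and Tataru \cite{NRT20}, again by inverse scattering. To our knowledge no corresponding theorem was available for (\ref{Nwave}). For $N\geq4$ and general couplings, we do not know of a previous global existence result even for large smooth data of compact support.
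\vskip.1cm

We answer the question affirmatively for all $N$, all couplings and all $L^2$ data. The argument uses a feature of the Lax pair that survives when the couplings are changed. The waves $q_{ij}$ with fixed $i$ all travel within the planes $\xi_i=\mathrm{const}$, and on each such plane they solve a \emph{linear} system with a conserved charge.
\vskip.1cm

Section~\ref{section:local} sets up the local theory. Section~\ref{section:global} proves global well-posedness for a class of systems that contains the non-explosive $N$-wave equations (theorem~\ref{theorem:global}), and section~\ref{section:explosive} shows that the condition on the triads is sharp. For the signs of the integrable model, section~\ref{section:bound} derives a bound that is uniform in time. Section~\ref{section:scattering} turns it into asymptotic completeness (theorem~\ref{theorem:scattering}). Section~\ref{section:Riccati} gives a solution formula for the integrable model with $L^2$ data, and section~\ref{section:conclusions} lists what remains open.

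\section{From a bilinear estimate to local solutions}
\label{section:local}
It is convenient to work with a more general system for finitely many complex functions $u_\alpha$,
\begin{equation}
 D_\alpha u_\alpha=B_\alpha(u,u) \, , \qquad D_\alpha=\pa_t+v_\alpha\cdot\nabla \, , \label{system}
\end{equation}
where $B$ is symmetric and real bilinear. We always assume that it is \emph{transversal}, meaning that $B_\alpha(u,w)$ contains a term in $u_\mu,w_\nu$ only if $v_\alpha,v_\mu,v_\nu$ are not collinear. This holds for (\ref{Nwave}), with $\alpha=\{i,j\}$. Indeed, if $\Delta_{ijk}\neq0$, then $v_{ij},v_{jk},v_{ki}$ are the vertices of the triangle formed by the lines $n_l\cdot v+b_l=0$, $l=i,j,k$. Constants $C$ depend only on the system, unless indicated otherwise.
\vskip.1cm

We follow each wave along its characteristics by setting $\tilde u_\alpha(t,y)=u_\alpha(t,y+tv_\alpha)$. If $\tilde u$ does not depend on $t$, we call $u$ \emph{free}. For an interval $I$, with closure $\bar I$ in $[-\infty,\infty]$, let $\cM(I)$ be the Banach space of all $u$ with $\tilde u_\alpha\in L^2(\R^2;C(\bar I))$. We write
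\begin{equation}
 u_\alpha^\sharp(y)=\sup_{t\in I}|\tilde u_\alpha(t,y)| \, , \quad
 \|u\|_\cM=\sum_\alpha\|u_\alpha^\sharp\|_2 \, , \quad
 \|f\|_\cN=\sum_\alpha\Big\|\int_I|\tilde f_\alpha(t,\cdot)|\,dt\Big\|_2 \, ,
\end{equation}
and call $u_\alpha^\sharp$ the \emph{envelope} of $u_\alpha$. Integration along characteristics from a time $t_0\in\bar I$ defines an operator $\cJ$ with $\|\cJ f\|_\cM\leq\|f\|_\cN$. A \emph{solution} is a function that belongs to $\cM$ on compact time intervals and satisfies
\begin{equation}
 u=p+\cJ B(u,u) \, , \label{Duhamel}
\end{equation}
where $p$ is free and $p(t_0)=u(t_0)$. Solutions are continuous in $t$ with values in $L^2$.
\vskip.1cm

For $g\in L^2(\R^2)$ let $[g]_r$ be the supremum of the $L^2$ norms of $g$ over discs of radius $r$, and $[g]_\infty=\|g\|_2$. Then $[g]_r\to0$ as $r\to0$. For initial data we sum over the components, and for $u\in\cM(I)$ we set $[u]_r=\sum_\alpha[u_\alpha^\sharp]_r$. The following is a localized form of the Loomis-Whitney inequality \cite{Loom+Whit49}.

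\begin{lemma}
\label{lemma:bilinear}
If $I$ has length at most $2r$, where $0<r\leq\infty$, then
\begin{equation}
 \|B(u,w)\|_\cN\leq C\,[u]_r\,\|w\|_\cM \, , \qquad [\cJ B(u,w)]_r\leq C\,[u]_r\,[w]_r \; .
\end{equation}
\end{lemma}
\textbf{Proof:} With $g=u_\mu^\sharp$, $h=w_\nu^\sharp$, $e_1=v_\alpha-v_\mu$ and $e_2=v_\alpha-v_\nu$, we have to estimate
\[
 S(y)=\int_I g(y+te_1)\,h(y+te_2)\,dt \; .
\]
By transversality, $e_1,e_2$ is a basis. In the corresponding coordinates, the Cauchy-Schwarz inequality gives $S(y)^2\leq\int g(s,y_2)^2ds\int h(y_1,s)^2ds$, hence $\|S\|_2\leq C\|g\|_2\|h\|_2$. This settles $r=\infty$.

For finite $r$, fix $t_1\in I$. On the disc of radius $r$ about $y_0$, the function $S$ only depends on $g$ and $h$ in the discs of radius $Cr$ about $y_0+t_1e_1$ and $y_0+t_1e_2$, respectively. We apply the previous bound to these restrictions. The supremum over $y_0$ gives the second inequality. Summing the squares over $y_0\in r\mathbb{Z}^2$ gives the first. \eop

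\begin{proposition}
\label{prop:local}
There is an $\varepsilon_0>0$ such that the following holds. \\
(i) If $u^0\in L^2$ and $[u^0]_r\leq\varepsilon_0$, there is a solution on $[t_0-r,t_0+r]$ with $u(t_0)=u^0$. \\
(ii) Solutions are determined by their initial data, and disturbances propagate with speed at most $\max|v_\alpha|$. \\
(iii) For a compact interval $I$, the set of data with a solution on $I$ is open in $L^2$, and the solution map from this set to $\cM(I)$ is real analytic.
\end{proposition}
\textbf{Proof:} For small $\varepsilon_0$, lemma~\ref{lemma:bilinear} shows that the right hand side of (\ref{Duhamel}) is a contraction of the closed subset $\{[u]_r\leq2\varepsilon_0\}$ of $\cM$. This proves (i).

Given two solutions $u,u'$ on a compact interval, choose $r$ with $C[u+u']_r\leq1/2$. On a subinterval of length $r$ where they agree at one end, we have $\|u-u'\|_\cM\leq\frac12\|u-u'\|_\cM$. Uniqueness follows in finitely many steps. The same argument applies to the restriction of $u-u'$ to a backward cone of speed $\max|v_\alpha|$, since this cone contains the backward characteristics of its points.

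For (iii), divide $I$ into subintervals on which $w\mapsto2\cJ B(u,w)$ has norm less than $1$. Then apply the analytic implicit function theorem to (\ref{Duhamel}) on each of them. \eop

\section{Planar conservation laws and global existence}
\label{section:global}
A real vector $c=(c_\alpha)$ will be called a \emph{conservation law} if $\sum_\alpha c_\alpha\,\mathrm{Re}\,(\bar u_\alpha B_\alpha(u,u))$ vanishes identically. For every solution and every bounded $C^1$ function $\varphi(t,x)$ with bounded gradient, we then have
\begin{equation}
 \sum_\alpha c_\alpha\int\varphi\,|u_\alpha|^2dx\,\Big|_{t_1}^{t_2}
 =\sum_\alpha c_\alpha\int_{t_1}^{t_2}\!\!\int|u_\alpha|^2\,D_\alpha\varphi\;dx\,dt \; . \label{balance}
\end{equation}
To see this, differentiate $\varphi|u_\alpha|^2$ along characteristics. Each cubic term is integrable by lemma~\ref{lemma:bilinear}, and their sum is zero.
\vskip.1cm

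We call $c$ \emph{planar} if the velocities $v_\alpha$ with $c_\alpha\neq0$ lie on a line. The corresponding current is then tangent to a family of parallel planes in space-time.

\begin{theorem}
\label{theorem:global}
Suppose that (\ref{system}) has planar conservation laws whose sum $e=(e_\alpha)$ has only positive components. Then every $u^0\in L^2(\R^2)$ determines a unique global solution. It depends analytically on $u^0$ on compact time intervals, and it conserves $\sum e_\alpha\|u_\alpha\|_2^2$. Data in $H^m$, $m\in\mathbb{N}$, give solutions in $C(\R;H^m)$. Arbitrary smooth data, with no condition at infinity, give global smooth solutions.
\end{theorem}
\textbf{Proof:} Conservation of energy is (\ref{balance}) with $\varphi=1$, so $\|u(t)\|_2$ stays bounded. Suppose that the maximal forward existence time $T$ is finite. Let $t_n\uparrow T$ and $r_n=2(T-t_n)$. By proposition~\ref{prop:local}(i) we have $[u(t_n)]_{r_n}>\varepsilon_0$. Hence there are points $x_n$ and an $\varepsilon_1>0$ with
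\[
 \sum_\alpha e_\alpha\int_{|x-x_n|<r_n}|u_\alpha(t_n)|^2dx\geq\varepsilon_1 \; .
\]
Let $\chi$ on $\R^2$ and $\theta$ on $\R$ be smooth compactly supported functions with values in $[0,1]$, equal to $1$ near the origin. Using (\ref{balance}) with $c=e$ and $\varphi=1-\chi(x/R)$, we see that the energy outside a large disc is small, uniformly for $t<T$. Thus $(x_n)$ is bounded. Along a subsequence, $x_n\to x_\ast$ and the measures $|u_\alpha(t_n)|^2dx$ converge weakly to finite measures $m_\alpha$. These satisfy
\begin{equation}
 \sum_\alpha e_\alpha\,m_\alpha(\{x_\ast\})\geq\varepsilon_1 \; . \label{atom}
\end{equation}

Now let $c$ be a planar conservation law. There is an affine function $\xi(t,x)$, not constant in $x$, such that $\xi(T,x_\ast)=0$ and $D_\alpha\xi=0$ whenever $c_\alpha\neq0$. We apply (\ref{balance}) on $[0,t_n]$ with
\[
 \varphi=\chi\big((x-x_\ast)/R\big)\;\theta(\xi/\delta) \; .
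\]
No derivative falls on the second factor. In the limit $n\to\infty$ we therefore obtain
\[
 \Big|\sum_\alpha c_\alpha\int\varphi(T,\cdot)\,dm_\alpha\Big|
 \leq C\int\theta(\xi/\delta)\,|u|^2dx\,\Big|_{t=0}
 +\frac CR\int_0^T\!\!\int\theta(\xi/\delta)\,|u|^2dx\,dt \; .
\]
Since $|u|^2$ is integrable over $[0,T)\times\R^2$, the right hand side tends to zero as $\delta\to0$ with $R$ fixed. Hence
\[
 \sum_\alpha c_\alpha\int_{\xi(T,x)=0}\chi\big((x-x_\ast)/R\big)\,dm_\alpha=0 \; .
\]
Letting $R\to0$, we find $\sum_\alpha c_\alpha m_\alpha(\{x_\ast\})=0$. As $e$ is a sum of planar laws, this contradicts (\ref{atom}). Negative times are covered by the symmetry $u(t,x)\mapsto-u(-t,-x)$.

The solution map is smooth and commutes with translations. A function belongs to $H^m$ exactly when its translates form a $C^m$ family in $L^2$. This gives the assertion about $H^m$, and by the equation $C_c^\infty$ data then have smooth solutions. General smooth data are reduced to this case by cutting off and using proposition~\ref{prop:local}(ii). \eop

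\begin{corollary}
\label{cor:global}
If no triad of (\ref{Nwave}) is explosive, all conclusions of theorem~\ref{theorem:global} hold for (\ref{Nwave}).
\end{corollary}
\textbf{Proof:} By (\ref{constants}), exchanging $j$ and $k$ turns $\gamma_{ijk}q_{ik}q_{kj}q_{ji}$ into minus its complex conjugate. This yields the Manley-Rowe relations
\begin{equation}
 \sum_{j\neq i}\sigma_{ij}\,D_{ij}|q_{ij}|^2=0 \qquad\quad i=1,\ldots,N \; . \label{MR}
\end{equation}
Each of them is planar, because $D_{ij}\xi_i=0$. Multiplying by real numbers $-w_i$ and summing, we obtain the conservation law
\begin{equation}
 c_{\{j,k\}}=\sigma_{jk}\,(w_k-w_j) \; . \label{weights}
\end{equation}
In the absence of explosive triads, the relation $\sigma_{jk}>0$ is transitive and thus a total order of the indices. Choosing $w$ increasing in this order makes (\ref{weights}) positive. \eop

\section{The case of an explosive triad}
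\label{section:explosive}
The converse follows from the classical lump solutions of a single triad \cite{Crai78,Kaup81}. We include the short verification.

\begin{proposition}
\label{prop:blowup}
If an explosive triad has $\gamma_{ijk}\neq0$, there are $C_c^\infty$ data for (\ref{Nwave}) such that the $L^2$ norm of the solution tends to infinity in finite time.
\end{proposition}
\textbf{Proof:} Let the triad be $\{1,2,3\}$ and set all other waves equal to zero. Choose linear coordinates $s_1,s_2,s_3$ with $D_{23}=\pa_{s_1}$, $D_{31}=\pa_{s_2}$ and $D_{12}=\pa_{s_3}$, so that $t=s_1+s_2+s_3$. We put $q_{12}=\lambda_3u_3$ with $|\lambda_3|^2=\sigma_{23}\sigma_{31}/|\gamma_{123}|^2$, and cyclically. The phases are chosen so that $\gamma_{123}\bar\lambda_1\bar\lambda_2\bar\lambda_3$ is real, with the sign of $\sigma_{12}$. For real $u_k$, the equations become $\pa_{s_k}u_k=u_iu_j$ with $\{i,j,k\}=\{1,2,3\}$. They are solved by
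\[
 u_k=\frac{f(s_i)f(s_j)}{\tau} \, , \qquad \tau=\frac52-\sum_{l=1}^3\int_{-\infty}^{s_l}f(s)^2ds \; .
\]
Let $f$ be real, smooth and supported in $[0,1]$, with $\|f\|_2=1$. Where $\tau\leq0$, all $s_l$ are positive. Hence $t$ attains a positive minimum $T$ on this set, and $u(t)\in C_c^\infty$ for $t<T$.

At a minimum point $\tau$ vanishes, and the Lagrange condition shows that the three numbers $f(s_l)^2$ are equal. If we take $f>0$ on $(0,1)$, they are not zero, because $5/2$ is not an integer. Then $|u(T,x)|$ grows at least like the inverse distance to this point, and Fatou's lemma gives $\|u(t)\|_2\to\infty$ as $t\uparrow T$. \eop

In particular, if all $\gamma_{ijk}$ are non-zero, then (\ref{Nwave}) is globally well-posed in $L^2$ \emph{if and only if} it has no explosive triad.

\section{A linear system on characteristic planes}
\label{section:bound}
In this section and the next we assume that no triad is explosive and that $\sigma_{ij}$ has the sign of $n_i\wedge n_j$. The moduli $|\sigma_{ij}|$ and the couplings $\gamma_{ijk}$ remain arbitrary, subject to (\ref{constants}).

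Under this assumption no three of the $n_j$ have the origin in their convex hull. By Carath\'eodory's theorem they all lie in an open half-plane. After a rotation, positive rescalings of the $\xi_j$ and a relabelling, we have
\begin{equation}
 \xi_j=x_1+a_jx_2+b_jt \, , \qquad a_1<\cdots<a_N \, , \qquad \sigma_{ij}>0 \ \mbox{ for } \ i<j \; . \label{normal}
\end{equation}
In the next lemma, envelopes and the norms of $\cM$ and $\cN$ are defined as before, but in one space dimension.

\begin{lemma}
\label{lemma:linear}
Let $\psi=(\psi_j)\in\cM(I)$ be absolutely continuous along almost all characteristics and satisfy
\begin{equation}
 |(\pa_t+\lambda_j\pa_s)\psi_j|\leq V\sum_{k:\,\lambda_k\neq\lambda_j}|\psi_k|+|h_j|
\end{equation}
with $V\in L^2(I\times\R)$. Then, for any $t_0\in\bar I$ and with $C$ independent of $I$,
\begin{equation}
 \|\psi\|_\cM\leq C\,e^{C\|V\|_2^2}\,\big(\|\tilde\psi(t_0)\|_2+\|h\|_\cN\big) \; .
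\end{equation}
\end{lemma}
\textbf{Proof:} On a subinterval $J$, with envelopes taken over $J$, we have
\[
 \int_J|V\psi_k|(t,y+\lambda_jt)\,dt\leq\frac{\|\psi_k^\sharp\|_2}{|\lambda_j-\lambda_k|^{1/2}}
 \Big(\int_JV(t,y+\lambda_jt)^2dt\Big)^{1/2} .
\]
The terms containing $V$ therefore have $\cN(J)$ norm at most $C\|V\|_{L^2(J\times\R)}\|\psi\|_{\cM(J)}$. We divide $I$ into at most $2+C\|V\|_2^2$ intervals, with $t_0$ among the end points, on each of which this factor is at most $1/2$. On such an interval, $\|\psi\|_{\cM(J)}$ is at most twice the sum of $\|h\|_\cN$ and the norm of $\psi$ at the end nearer to $t_0$. Iteration gives the claim. \eop

On the plane $\xi_i=\eta$ we use the coordinates $t$ and $s=x_2$, so that $dx\,dt=d\eta\,ds\,dt$. There
\[
 D_{ij}=\pa_t+\lambda_j\pa_s \, , \qquad \lambda_j=-\frac{b_j-b_i}{a_j-a_i} \, ,
\]
and $\lambda_j\neq\lambda_k$ exactly when $\Delta_{ijk}\neq0$. By (\ref{Delta}), this is also the condition for the wave $q_{jk}$ to cross the plane. Its flux during the time interval $I$ is
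\begin{equation}
 \Phi^i_{jk}(\eta)=|D_{jk}\xi_i|\int_{\xi_i=\eta,\ t\in I}|q_{jk}|^2ds\,dt \; .
\end{equation}
The projection of the plane along $D_{jk}$ onto $t=0$ has Jacobian $|D_{jk}\xi_i|$. Hence, for any $q\in\cM(I)$ and almost every $\eta$,
\begin{equation}
 \Phi^i_{jk}(\eta)\leq\|q_{jk}^\sharp\|_2^2 \; . \label{trace}
\end{equation}

\begin{proposition}
\label{prop:bound}
There is a non-decreasing function $A$ such that every solution belongs to $\cM(\R)$ and satisfies $\|q\|_{\cM(\R)}\leq A(\|q(0)\|_2)$.
\end{proposition}
\textbf{Proof:} We fix a compact interval $I$ containing $0$ and bound the envelopes of the $i$th row $(q_{ij})_{j\neq i}$ by induction on $i$, independently of $I$. Suppose that the squared norms of the envelopes in the rows $1,\ldots,i-1$ add up to at most $A_{i-1}$, where $A_0=0$.

In (\ref{weights}) we choose $w_j=(b_j-b_i)/(a_j-a_i)$ for $j>i$, and $w_j=0$ for $j\leq i$. For $i<j<k$ we then find
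\begin{equation}
 c_{\{j,k\}}\,D_{jk}\xi_i=\frac{\sigma_{jk}\,\Delta_{ijk}^2}{(a_k-a_j)(a_j-a_i)(a_k-a_i)} \; . \label{positive}
\end{equation}
By (\ref{normal}), this is positive whenever $D_{jk}\xi_i\neq0$.

Now we apply (\ref{balance}) with $\varphi=H(\xi_i)$, where $H$ increases from $0$ to $1$ and $H'\in C_c^\infty$. By conservation of energy, the left hand side is bounded by $C\|q(0)\|_2^2$. On the right hand side, pairs containing $i$ do not contribute. Pairs containing an index less than $i$ contribute at most $CA_{i-1}$ in modulus, by (\ref{trace}). All other terms are non-negative by (\ref{positive}). Since $H'$ is an arbitrary smooth compactly supported probability density, we conclude that
\begin{equation}
 \sum_{j<k}\Phi^i_{jk}(\eta)\leq K_i:=C\,\big(\|q(0)\|_2^2+A_{i-1}\big)
\end{equation}
for almost every $\eta$.

On almost every plane $\xi_i=\eta$, the functions $\psi_j=q_{ij}$ satisfy the assumptions of lemma~\ref{lemma:linear} with $h=0$ and
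\[
 V=C\sum_{\Delta_{ijk}\neq0}|q_{jk}| \, , \qquad \|V\|_2^2\leq CK_i \; .
\]
Squaring the resulting estimate and integrating over $\eta$, we obtain
\[
 \sum_{j\neq i}\|q_{ij}^\sharp\|_2^2\leq Ce^{CK_i}\|q(0)\|_2^2 \; .
\]
This completes the induction.

By monotone convergence the bound extends to the envelopes over $\R$. The estimate of lemma~\ref{lemma:bilinear} then gives $\|B(q,q)\|_{\cN(\R)}<\infty$. Thus $\tilde q(t,y)$ has limits as $t\to\pm\infty$ for almost every $y$, and $q\in\cM(\R)$. \eop

\noindent
\textbf{Remark.} For $N\leq4$ the assumption on the sign of $\sigma_{ij}\,(n_i\wedge n_j)$ can be dropped. The proof only needs an ordering of the indices and, at each step, weights that make the left hand side of (\ref{positive}) positive for the crossing waves. This is no restriction if only one pair $\{j,k\}$ remains. For $N=4$, one of the lines $n_i\cdot v+b_i=0$ has the three remaining velocities on one side (or on it). We start with this $i$ and use the weights of the energy, up to a sign. \eop

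\section{From the uniform bound to asymptotic completeness}
\label{section:scattering}
To prescribe a solution at $t=\infty$, we have to control the linearized operator $L_pw=2\cJ B(p,w)$ on $[T,\infty)$. Its norm does not tend to zero as $T\to\infty$, since $w$ can meet $p$ arbitrarily late. We use the characteristic planes once more.

Let $p^\rho_{ij}$ be $p_{ij}$ multiplied by the characteristic function of $\{|\xi_i|\leq\rho,\ |\xi_j|\leq\rho\}$. This cut-off is constant along $D_{ij}$, and $p^\rho\to p$ in $\cM$ as $\rho\to\infty$. Choose $T(\rho)$ such that no point with $t\geq T(\rho)$ satisfies $|\xi_i|,|\xi_j|,|\xi_k|\leq\rho$ for a triad with $\Delta_{ijk}\neq0$.

\begin{lemma}
\label{lemma:inverse}
For every $A>0$ there is a $K$ with the following property. Let $p\in\cM([T_0,\infty))$ have norm at most $A$, let $\rho$ be sufficiently large, and let $T\geq\max(T_0,T(\rho))$. Then, for $t_0=T$ and for $t_0=\infty$, the operators $1-L_{p^\rho}$ and $1-L_p$ on $\cM([T,\infty))$ have inverses of norm at most $K$.
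\end{lemma}
\textbf{Proof:} Let $g=(1-L_{p^\rho})w$ and $\psi=w-g$. Then $\tilde\psi(t_0)=0$ and
\[
 D_{ij}\psi_{ij}=\sum_k\frac{\gamma_{ijk}}{\sigma_{ij}}\big(\psi_{ik}\,p^\rho_{kj}+p^\rho_{ik}\,\psi_{kj}\big)+h_{ij} \, ,
\]
where $h=2B(p^\rho,g)$ satisfies $\|h\|_\cN\leq CA\|g\|_\cM$.

On a plane $\xi_i=\eta$ with $|\eta|>\rho$, all $p^\rho_{ik}$ vanish. There lemma~\ref{lemma:linear} applies to the $i$th row of $\psi$, with $\|V\|_2\leq CA$ by (\ref{trace}). Integration over $\eta$ bounds the envelope of $\psi_{ij}$ on the characteristics with $|\xi_i|>\rho$. Since $\psi_{ij}=\bar\psi_{ji}$, the same holds where $|\xi_j|>\rho$. On the remaining characteristics we have $|\xi_k|>\rho$ whenever $\gamma_{ijk}\neq0$, by the choice of $T$. There the right hand side vanishes, so that $\psi_{ij}=0$. Altogether,
\[
 \|w\|_\cM\leq\tfrac12K\,\|(1-L_{p^\rho})w\|_\cM \, ,
\]
where $K$ depends on $A$ but not on $\rho$.

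For large $\rho$, lemma~\ref{lemma:bilinear} gives $\|L_p-L_{p^\rho}\|\leq1/K$, and hence $\|w\|_\cM\leq K\|(1-L_p)w\|_\cM$. Both estimates remain valid if $p$ is replaced by $sp$ with $0\leq s\leq1$. Invertibility follows by the method of continuity. \eop

\begin{theorem}
\label{theorem:scattering}
Suppose that (\ref{Nwave}) has no explosive triad and that $\sigma_{ij}$ has the sign of $n_i\wedge n_j$. Then for every solution with $L^2$ data there are $q^\pm\in L^2$ such that
\begin{equation}
 q_{ij}(t,y+tv_{ij})\longrightarrow q^\pm_{ij}(y) \qquad\quad t\to\pm\infty \, ,
\end{equation}
in $L^2$ and almost everywhere. The map $q(0)\mapsto q$ is real analytic from $L^2$ to $\cM(\R)$. The maps $q(0)\mapsto q^\pm$ are real analytic diffeomorphisms of $L^2$ onto itself. If $q(0)\in H^m$, then $\sup_t\|q(t)\|_{H^m}<\infty$.
\end{theorem}
\textbf{Proof:} The limits exist by proposition~\ref{prop:bound} and dominated convergence. By symmetry it suffices to discuss $t\to+\infty$.

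Suppose that $q$ and $q'$ have the same limit. With $t_0=\infty$, their difference is annihilated by $1-L_{(q+q')/2}$. By lemma~\ref{lemma:inverse} it vanishes for large $t$, and hence for all $t$.

Conversely, let $q^+\in L^2$ be given and let $p$ be the free wave with $\tilde p=q^+$. For $t\geq T(\rho)$ we have $B(p^\rho,p^\rho)=0$. Thus $q=p^\rho+w$ solves (\ref{Duhamel}) with $t_0=\infty$ if and only if
\[
 w=(1-L_{p^\rho})^{-1}\big(p-p^\rho+\cJ B(w,w)\big) \; .
\]
Since $K$ is independent of $\rho$ and $p-p^\rho\to0$, the right hand side is a contraction of a small ball for large $\rho$. By corollary~\ref{cor:global}, the resulting solution extends to all times. Hence $q(0)\mapsto q^+$ is bijective.

For a given solution $q$, lemma~\ref{lemma:inverse} allows us to apply the analytic implicit function theorem to (\ref{Duhamel}) on some interval $[T,\infty)$, both with $t_0=T$ and with $t_0=\infty$. Near $q$, the solution in $\cM([T,\infty))$ is therefore an analytic function of $q(T)$, and also of $q^+$. Together with proposition~\ref{prop:local}(iii) on $[0,T]$, this proves the analyticity statements. The bound in $H^m$ follows by differentiating with respect to translations, as in theorem~\ref{theorem:global}. \eop

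\section{The case of integrable couplings}
\label{section:Riccati}
We now specialize to (\ref{integrable}) without explosive triads. A positive rescaling of the $\xi_j$ can be absorbed in the $q_{ij}$, so we may assume (\ref{normal}). The equations read
\begin{equation}
 D_{ij}q_{ij}=\sum_{k\neq i,j}(D_{ij}\xi_k)\,q_{ik}\,q_{kj} \; . \label{Darboux}
\end{equation}
The construction below is the dressing method of \cite{Zakh+Shab74}, combined with Volterra transformation operators as in \cite{Nizh+Tara77,Kaup80}. Our purpose is to show that it yields exactly the solutions of theorem~\ref{theorem:scattering}.
\vskip.1cm

Let $\cH=L^2(\R;\C^N)$. For $z=(t,x)$, let $P_z$ multiply the $j$th component by the characteristic function of $(-\infty,\xi_j(z))$. We call a self-adjoint Hilbert-Schmidt operator $F$ \emph{admissible} if $1+F\geq\kappa$ for some $\kappa>0$. Let $R_z$ be the inverse of $P_z(1+F)P_z$ on the range of $P_z$, extended by zero. The quotient
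\begin{equation}
 \Gamma_z=F\,(1+P_zF)^{-1}=F-FR_zF
\end{equation}
satisfies the Riccati equation $d\Gamma=-\Gamma\,dP\,\Gamma$, in the exact form
\begin{equation}
 \Gamma_{z'}-\Gamma_z=-\Gamma_{z'}\,(P_{z'}-P_z)\,\Gamma_z \; . \label{Riccati}
\end{equation}
Let $f_j(s)\in\cH$ be the column $(F_{kj}(\cdot,s))_k$ of the kernel of $F$. For $i\neq j$ we define
\begin{equation}
 q^F_{ij}(z)=-(\Gamma_z)_{ij}(\xi_i,\xi_j)=-F_{ij}(\xi_i,\xi_j)+\big\langle f_i(\xi_i),R_zf_j(\xi_j)\big\rangle \, , \label{formula}
\end{equation}
where the scalar product is antilinear in its first argument.

\begin{theorem}
\label{theorem:formula}
The solutions of (\ref{Darboux}) with data in $L^2$ are exactly the functions $q^F$ with $F$ admissible.
\end{theorem}
\textbf{Proof:} We first show that $q^F$ is a solution. From (\ref{formula}) we get
\[
 |q^F_{ij}|\leq|F_{ij}(\xi_i,\xi_j)|+\kappa^{-1}\|f_i(\xi_i)\|\,\|f_j(\xi_j)\| \; .
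\]
The right hand side is constant along $D_{ij}$ and square integrable in $(\xi_i,\xi_j)$. Moreover, $R_z$ is strongly continuous along each characteristic, up to $t=\pm\infty$. Hence $q^F\in\cM(\R)$. Using $R_z-R_z'=R_z(F'-F)R_z'$, the same estimate shows that $F\mapsto q^F$ is locally Lipschitz in the Hilbert-Schmidt norm. If the kernel of $F$ is continuous with compact support, we may divide (\ref{Riccati}) by the increment along $D_{ij}$ and pass to the limit, which gives (\ref{Darboux}). The general case follows by density and lemma~\ref{lemma:bilinear}.
\vskip.1cm

Conversely, consider first data $q^0\in C_c^\infty$. On the plane $t=0$ we write $(x,y)$ for $(x_1,x_2)$ and consider the linear system
\begin{equation}
 (\pa_y-a_j\pa_x)\psi_j=\sum_{k\neq j}(a_k-a_j)\,q^0_{jk}\,\psi_k \; . \label{Lax}
\end{equation}
Its potential is skew-Hermitian, so it preserves the $L^2$ norm in $x$. Let $\psi^{l,\eta}$ be its solution in the half-plane $\xi_l\leq\eta$ determined by
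\[
 \psi_j=q^0_{jl} \ \mbox{ on } \ \xi_l=\eta \quad (j\neq l) \, , \qquad\quad \psi_l\to0 \ \mbox{ as } \ y\to-\infty \ \mbox{ with $\xi_l$ fixed} \; .
\]
After eliminating $\psi_l$ by integration in $y$, this is a Volterra equation in $r=\eta-\xi_l$. Its solution is smooth and, for fixed $y$, compactly supported in $(x,\eta)$. For $g\in C_c^\infty(\R;\C^N)$, differentiation shows that
\[
 (W_yg)_j(x)=g_j(\xi_j)-\sum_l\int_{\xi_l}^\infty\psi_j^{l,\eta}(x,y)\,g_l(\eta)\,d\eta
\]
solves (\ref{Lax}). Hence $F=W_y^\dagger W_y-1$ does not depend on $y$.

Fix $y$ and identify $g$ with $(g_j(x+a_jy))_j$. Then $W_y=1-U$, where the kernel $U(x,x')$ is supported in $x'>x$ and satisfies $U_{jl}(x,x+0)=q^0_{jl}(x,y)$ for $j\neq l$. A Volterra Hilbert-Schmidt operator is quasi-nilpotent, so $F$ is admissible. For $z=(0,x,y)$, the projection $P_z$ becomes the restriction to $(-\infty,x)$. With $Q=1-P_z$ we have $QW_yP_z=0$, and the Schur complement of $P_z(1+F)P_z$ is
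\[
 Q(1+\Gamma_z)Q=(QW_yQ)^\dagger\,(QW_yQ) \; .
\]
For $x<x'<x''$ this means
\[
 \Gamma_z(x',x'')=-U(x',x'')+\int_x^{x'}U(s,x')^\dagger\,U(s,x'')\,ds \; .
\]
Letting $x''\downarrow x$, we obtain $q^F(0,x,y)=q^0(x,y)$.
\vskip.1cm

It remains to pass to $L^2$ data. Fix $l$ and $\eta$, and regard $r$ as the time variable in (\ref{Lax}). The components $\psi_j$, $j\neq l$, then have distinct speeds. Let $\mu$ be the sum of the norms of their envelopes over an interval $J$, and let $\nu(r)$ be the $L^2$ norm of $q^0$ on the line $\xi_l=\eta-r$. The Cauchy-Schwarz inequality gives $|\psi_l|\leq C\nu(r)\mu$ for $r\in J$. The right hand sides of the other equations thus have $\cN(J)$ norm at most
\[
 C\,\big(\|\nu\|_{L^2(J)}+\|\nu\|_{L^2(J)}^2\big)\,\mu \; .
\]
Here the first term arises as in lemma~\ref{lemma:linear}, and the second comes from $\psi_l$ and Minkowski's inequality. The subdivision used in that lemma gives $\mu\leq C\exp(C\|q^0\|_2^2)\,\nu(0)$ on the whole half-plane.

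The $L^2$ norm of $\psi^{l,\eta}$ on the line $y=0$ is at most $C(1+\|q^0\|_2)\mu$. Squaring and integrating over $\eta$ bounds the Hilbert-Schmidt norm of $1-W_0$ in terms of $\|q^0\|_2$. For two potentials, the difference of the $\psi^{l,\eta}$ solves the same problem, with boundary values and additional sources that are linear in the difference of the potentials. The same estimates therefore show that $q^0\mapsto1-W_0$ is Lipschitz on bounded subsets of $L^2$. This map extends to all of $L^2$, and its values are still Volterra Hilbert-Schmidt operators. Thus $F=W_0^\dagger W_0-1$ is admissible for every $q^0\in L^2$, and $q^F(0)=q^0$ by continuity. \eop

The asymptotic states $q^\pm_{ij}$ are obtained from (\ref{formula}) by sending each $\xi_k$ to its limit along $D_{ij}$.
\vskip.2cm

\noindent
\textbf{Example.} For $F=g\,\langle g,\cdot\rangle$ with any $g\in\cH$, we recover the lump solutions
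\[
 q_{ij}=-\frac{g_i(\xi_i)\,\bar g_j(\xi_j)}{1+\sum_k\int_{-\infty}^{\xi_k}|g_k|^2ds} \; .
\]
If $g_k\neq0$ and $\Delta_{ijk}\neq0$, the $k$th integral tends to $0$ at one end of the characteristic and to $\|g_k\|_2^2$ at the other. The scattering map is therefore non-trivial already in rank one. \eop

\section{Conclusions}
\label{section:conclusions}
For fully coupled $N$-wave equations in the plane, blow-up occurs exactly when one of the triads is explosive. Otherwise the energy is a sum of charges, each confined to a family of parallel planes, and such charges cannot collect at a point. For the signs of the integrable model, the linear systems on these planes can be estimated one after another. This gives scattering and asymptotic completeness in the critical space, for all coupling constants.
\vskip.1cm

Several questions are not decided here. For $N\geq5$ there are non-explosive sign patterns to which corollary~\ref{cor:global} applies but theorem~\ref{theorem:scattering} does not, and we do not know whether all their solutions scatter. The function $A$ in proposition~\ref{prop:bound} is an iterated exponential, which is presumably far from optimal. Finally, we do not know whether a positive conserved energy alone excludes blow-up for a general transversal system (\ref{system}).

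\end{document}
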